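\documentclass{amsart}
\usepackage{a4wide,amssymb,hyperref}

\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\ps}{\perp_\sigma}
\newcommand{\rs}{{\restriction}}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Borel selections and Jensen's diamond]{Borel selections of usco multimaps\\ and Jensen's Diamond Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diamond Principle, Continuum Hypothesis, Borel selection, usco multimap, $F$-space, extremally disconnected space, split interval}
\subjclass{54C65, 54G05, 54H05, 03E50, 03E65}

\begin{document}
\begin{abstract}
We show that Jensen's principle $\diamondsuit$ is equivalent to the statement that all usco multimaps from metrizable separable spaces to Hausdorff spaces have Borel selections. A single multimap detects $\diamondsuit$: a continuous surjection $\beta\w\to[0,1]$ has a Borel section if and only if $\diamondsuit$ holds. For usco multimaps whose values have bounded finite size, the corresponding statement is equivalent to the Continuum Hypothesis. These results extend Banakh's theorem on the split square and answer his three problems, one of them in its separable form.
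\end{abstract}
\maketitle

\section{Introduction}

We identify a {\em multimap} $\Phi:X\multimap Y$ with its graph in $X\times Y$. It is {\em usco} if its values $\Phi(x)$ are non-empty and compact, and the set $\{x\in X:\Phi(x)\subset O\}$ is open for each open $O\subset Y$. A {\em selection} of $\Phi$ is a function $s:X\to Y$ contained in $\Phi$. A selection is {\em Borel} (resp. {\em $F_\sigma$-measurable}) if the preimages of all open sets are Borel (resp. $F_\sigma$). The basic example of an usco multimap is the inverse $f^{-1}$ of a continuous surjection $f$ between compact spaces. All compact spaces in this paper are Hausdorff.

By the theorem of Kuratowski and Ryll-Nardzewski \cite[12.13]{Kechris}, an usco multimap from a metrizable separable space to a metrizable compact space has a Borel selection. The same is true for fragmentable compact ranges (Hansell, Jayne and Talagrand \cite{HJT}) and for generalized ordered ranges (Banakh \cite{Ban}). Selections which are only required to be measurable with respect to the Baire sets of the range were studied by Graf \cite{Graf}.

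Banakh discovered that for other ranges the answer depends on set theory. Let $\II=[0,1]$, let $\ddot\II$ be the {\em split interval}, that is, $\II\times\{0,1\}$ with the lexicographic order topology, and let $\pi_n:\ddot\II^n\to\II^n$ be the natural projection.

\begin{theorem}[Banakh \cite{Ban}]\label{t:B}
The multimap $\pi_2^{-1}:\II^2\multimap\ddot\II^2$ has a Borel selection if and only if it has an $F_\sigma$-measurable selection, if and only if the Continuum Hypothesis (CH) holds.
\end{theorem}

Thus the following question \cite[Problem 1]{Ban} has a negative answer when CH fails. Under CH, Theorem~\ref{t:B} handles only one particular multimap.

\begin{problem}[Banakh]\label{p:B}
Must an usco multimap from a metrizable compact space to a compact space have a Borel, or even an $F_\sigma$-measurable, selection?
\end{problem}

Our main result determines exactly when the Borel version has a positive answer. Jensen's principle $\diamondsuit$ asserts the existence of sets $Z_\alpha\subset\alpha$, $\alpha<\w_1$, such that $\{\alpha:Z\cap\alpha=Z_\alpha\}$ is stationary for every $Z\subset\w_1$. It implies CH. A compact space is an {\em $F$-space} if disjoint cozero sets in it have disjoint closures. Examples are $\beta\w$, $\beta\w\setminus\w$ and all Gleason covers. A space has {\em countable spread} if all its discrete subspaces are countable.

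\begin{theorem}\label{t:main}
The following statements are equivalent:
\begin{enumerate}
\item every usco multimap from a metrizable separable space to a Hausdorff space has a Borel selection;
\item every usco multimap from a metrizable compact space to a compact space has a Borel selection;
\item for some continuous map $f$ of a compact $F$-space onto an uncountable metrizable compact space, $f^{-1}$ has a Borel selection;
\item for some such map $f$, the multimap $f^{-1}$ has a selection whose image has countable spread;
\item $\diamondsuit$ holds.
\end{enumerate}
\end{theorem}

Since $\beta\w$ maps onto $\II$, we have $(1)\Ra(2)\Ra(3)$. The implications $(3)\Ra(4)\Ra(5)\Ra(1)$ are Lemmas~\ref{l:spread}, \ref{l:nec} and \ref{l:suff}. Jensen proved that $\diamondsuit$ holds in $L$ and that its negation is consistent with CH (see \cite{DJ}), so we obtain:

\begin{corollary}
The Borel version of Problem~\ref{p:B} is independent of $\mathrm{ZFC}+\mathrm{CH}$.
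\end{corollary}

Statement (1) becomes false in ZFC if separability is dropped, and (2) becomes false in ZFC if ``Borel'' is replaced by ``$F_\sigma$-measurable''; see Remark~\ref{r:sharp}. This settles the other version of Problem~\ref{p:B}.

Our second result extends the Borel part of Theorem~\ref{t:B} to all multimaps with values of bounded finite size. A map is {\em $n$-to-$1$} if its fibers have at most $n$ points. A compact space is {\em Rosenthal} if it embeds in the space of Baire-one functions on a Polish space, with the pointwise topology.

\begin{theorem}\label{t:CH}
The following statements are equivalent:
\begin{enumerate}
\item every usco multimap $\Phi$ from a metrizable separable space to a Hausdorff space with $\sup_x|\Phi(x)|<\w$ has a Borel selection;
\item for every $n$, every usco multimap from a metrizable separable space to $\ddot\II^n$ has a Borel selection;
\item for every continuous $2$-to-$1$ map $f$ of a Rosenthal compact space onto a metrizable compact space, $f^{-1}$ has a Borel selection;
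\item CH holds.
\end{enumerate}
\end{theorem}

Theorem~\ref{t:CH} is proved in Section~\ref{s:CH}. It answers \cite[Problem 2]{Ban} positively for separable domains. It also shows that the $2$-to-$1$ and $3$-to-$1$ maps without Borel sections requested in \cite[Problem 3]{Ban} exist exactly when CH fails. We do not settle \cite[Problem 2]{Ban} for non-separable domains, nor the following question, which lies between our two theorems.

\begin{problem}
Does CH imply that usco multimaps from $\II$ to Rosenthal (or first countable) compact spaces have Borel selections?
\end{problem}

\begin{remark}
Several ingredients come from earlier work. Discrete subspaces lying on two families of lines are the obstruction used in \cite{Ban}, where the idea is credited to Y.~Cornulier. Hereditarily separable extremally disconnected spaces that are not Lindel\"of were built from guessing principles by Ginsburg \cite{Gin} and Wage \cite{Wage}. In Section~\ref{s:suff} we need an extremally disconnected topology on the whole of a given metrizable space, with all open sets Borel. The passage from such a topology to selections is Hasumi's theorem \cite{Has} (see also \cite{Gut}). The coding at the end of the proof of Lemma~\ref{l:nec} is in the spirit of Devlin \cite{Dev}.
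\end{remark}

\section{Proof of Theorem~\ref{t:CH}}\label{s:CH}

Throughout the paper we use three standard facts about an usco multimap $\Phi:X\multimap Y$ into a Hausdorff space (see \cite[\S3.1]{Fab}): $\Phi$ is closed in $X\times Y$; each closed subset of $\Phi$ with non-empty values is usco; and $\Phi$ contains a minimal usco multimap.

A {\em Borel refinement} of a metrizable separable topology is obtained by declaring countably many Borel sets clopen. It is again metrizable and separable, and has the same Borel sets.

We also use Sierpi\'nski's theorem \cite{Sie}: CH holds if $2^\w\times2^\w$ is the union of two sets, one countable on each vertical line and the other countable on each horizontal line.

\begin{lemma}\label{l:spread}
Let $f$ be a continuous map of a compact space $K$ onto a metrizable compact space $M$. If $s$ is a Borel selection of $f^{-1}$, then $s[M]$ has countable spread.
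\end{lemma}

\begin{proof}
Suppose that $s[E]$ is discrete. Discrete subspaces of $K$ are locally closed, hence Borel. Since $s$ is injective, $E$ and all its subsets are Borel in $M$. An uncountable Borel subset of $M$ contains a Cantor set and hence a non-Borel set. So $E$ is countable.
\end{proof}

\begin{lemma}\label{l:two}
There is a continuous $2$-to-$1$ map $f$ of a Rosenthal compact space onto $2^\w$ such that CH holds whenever $f^{-1}$ has a Borel selection.
\end{lemma}

\begin{proof}
For distinct $x,y\in2^\w$ let $c(x,y)\in\{0,1\}$ be the parity of the first coordinate at which they differ. The function $c(\cdot,y)$ is locally constant off $y$, so the set
$$K=\{\langle x,g\rangle\in2^\w\times\{0,1\}^{2^\w}:g(y)=c(x,y)\text{ for all }y\ne x\}$$
is compact. Its elements can be viewed as functions on the Polish space $\w\oplus2^\w$ with at most one point of discontinuity. Hence $K$ is Rosenthal. The projection $f:K\to2^\w$ is $2$-to-$1$.

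Let $s:x\mapsto\langle x,g_x\rangle$ be a Borel selection of $f^{-1}$. The sets $E_i=\{x:g_x(x)\ne i\}$, $i\in\{0,1\}$, cover $2^\w$. Let $H\subset2^\w$ be obtained by fixing all coordinates of parity $1-i$. Then $c=i$ on pairs of distinct points of $H$. For $x\in H\cap E_i$, the open set $\{\langle y,g\rangle\in K:g(x)\ne i\}$ therefore meets $s[H]$ exactly in $s(x)$. By Lemma~\ref{l:spread}, $H\cap E_i$ is countable. Now identify $2^\w$ with its square by separating even and odd coordinates, and apply Sierpi\'nski's theorem.
\end{proof}

\begin{lemma}\label{l:finite}
Assume CH. Let $\Phi:X\multimap Y$ be an usco multimap from a metrizable separable space to a Hausdorff space, whose values have at most $n$ points. Then $\Phi$ has a Borel selection.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ the multimap is a continuous function. Let $n>1$. For disjoint open sets $O_0,O_1\subset Y$ consider the Borel set
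$$S(O_0,O_1)=\{x\in X:\Phi(x)\subset O_0\cup O_1,\ \Phi(x)\not\subset O_0,\ \Phi(x)\not\subset O_1\}.$$
Call a subset of $X$ {\em small} if it is covered by countably many such sets and countably many points. Call a non-empty closed set {\em thick} if none of its non-empty relatively open subsets is small.

\begin{claim}\label{c:small}
Let $A$ be a small Borel set, and let $\Psi\subset\Phi\rs A$ be usco for some Borel refinement of the topology of $A$. Then $\Psi$ has a Borel selection.
\end{claim}

\begin{proof}
After a countable Borel partition we may assume that $A\subset S(O_0,O_1)$. On the Borel set $\{x:\Psi(x)\subset O_1\}$ apply the inductive hypothesis to $\Psi$. On its complement apply it to $x\mapsto\Psi(x)\setminus O_1$.
\end{proof}

\begin{claim}
If $F$ is thick, then $\Phi\rs F$ contains a smallest usco multimap $\Phi_F:F\multimap Y$.
\end{claim}

\begin{proof}
Let $\Psi,\Psi'\subset\Phi\rs F$ be usco, with $\Psi$ minimal. If $\Psi(x)\cap\Psi'(x)=\emptyset$ for some $x\in F$, take disjoint open sets $O_0\supset\Psi(x)$ and $O_1\supset\Phi(x)\setminus\Psi(x)$. Then $S(O_0,O_1)$ contains a neighborhood of $x$ in $F$, contrary to thickness. So $\Psi\cap\Psi'$ is usco, and $\Psi\subset\Psi'$ by minimality.
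\end{proof}

In particular, $\Phi_G\subset\Phi_F$ for thick sets $G\subset F$. For a closed set $F$, let $F^*$ be the result of removing all small relatively open subsets from $F$. Then $F\setminus F^*$ is small, and $F^*$ is thick or empty.

By CH we can list the closed subsets of $X$ as $(F_\beta)_{\beta<\w_1}$. Let $A_\alpha$ be the union of the sets $F\setminus F^*$, where $F$ runs over the intersections of non-empty finite subfamilies of $\{F_\beta:\beta<\alpha\}$. The small Borel sets $A_\alpha$ form a continuous increasing chain starting from $\emptyset$. They cover $X$, since $\{x\}^*=\emptyset$. For $x\in A_{\alpha+1}\setminus A_\alpha$ put
$$\Psi_\alpha(x)=\Phi(x)\cap\bigcap\{\Phi_{F_\beta}(x):\beta<\alpha,\ F_\beta\text{ is thick},\ x\in F_\beta\}.$$
If $F$ is the intersection of finitely many of these sets $F_\beta$, then $x\in F^*$, and the corresponding values all contain $\Phi_{F^*}(x)$. Hence $\Psi_\alpha(x)\ne\emptyset$. Once the sets $F_\beta$, $\beta<\alpha$, are declared clopen, $\Psi_\alpha$ has closed graph and so is usco. By Claim~\ref{c:small} it has a Borel selection. The union $s$ of these selections is a selection of $\Phi$ which is Borel on every $A_\alpha$.

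Fix an open set $O\subset Y$. Since $X$ is hereditarily Lindel\"of, there is a largest open set $W\subset X$ such that $W\cap s^{-1}[O]$ is Borel. Suppose that $F=X\setminus W$ is non-empty, say $F=F_\beta$. We contradict the maximality of $W$ by finding a non-empty relatively open set $V\subset F$ such that $V\cap s^{-1}[O]$ is Borel.

If $F$ is not thick, take $V=F\setminus F^*\subset A_{\beta+1}$. If $F$ is thick, take $V=\{x\in F:\Phi_F(x)\subset O\}$, provided that this set is non-empty. If it is empty, then all values of $\Phi_F$ miss $O$ by minimality, and we take $V=F$. In the last two cases $s(x)\in\Phi_F(x)$ for $x\in V\setminus A_{\beta+1}$. So $V\setminus A_{\beta+1}$ is contained in $s^{-1}[O]$ or disjoint from it, and $V\cap s^{-1}[O]$ is Borel.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:CH}]
The implication $(1)\Ra(3)$ is immediate. Lemmas~\ref{l:two} and \ref{l:finite} give $(3)\Ra(4)\Ra(1)$, and Theorem~\ref{t:B} gives $(2)\Ra(4)$. For $(1)\Ra(2)$, let $\Phi:X\multimap\ddot\II^n$ be usco. The multimap $\pi_n\circ\Phi:X\multimap\II^n$ has a Borel selection $\psi$, which is continuous in some Borel refinement of $X$. In that refinement $x\mapsto\Phi(x)\cap\pi_n^{-1}(\psi(x))$ is usco with values of size at most $2^n$, so (1) applies.
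\end{proof}

\section{Selection properties of compact $F$-spaces under the negation of $\diamondsuit$}\label{s:nec}

This section is devoted to the implication $(4)\Ra(5)$ of Theorem~\ref{t:main}.

\begin{lemma}\label{l:nec}
Let $f$ be a continuous map of a compact $F$-space $K$ onto an uncountable metrizable compact space $M$. If $f^{-1}$ has a selection $s$ such that $s[M]$ has countable spread, then $\diamondsuit$ holds.
\end{lemma}

\begin{proof}
We shall build a tree of attempts to construct an uncountable discrete subspace of $s[M]$. Every attempt fails at a limit stage, but a countable part of the tree produces only countably many failures. These failures will supply the guesses needed for $\diamondsuit$.

For $A,B\subset M$ write $A\perp B$ if $s[A]$ and $s[B]$ have disjoint closures in $K$. This relation is symmetric and is preserved by taking subsets and finite unions. Since $f$ is continuous, it holds whenever $A$ and $B$ have disjoint closures in $M$. Write $A\ps B$ if $A=\bigcup_{n\in\w}A_n$ with $A_n\perp B$ for all $n$. Thus $M\setminus L\ps L$ for every closed set $L\subset M$.

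\begin{claim}\label{c:F}
If $A\ps B$ and $B\ps A$, then $A\perp B$.
\end{claim}

\begin{proof}
Write $A=\bigcup_nA_n$ and $B=\bigcup_nB_n$ with $A_n\perp B$ and $B_n\perp A$. Take continuous functions $u_n,v_n:K\to\II$ such that $u_n$ is $1$ on $s[A_n]$ and $0$ on $s[B]$, while $v_n$ is $1$ on $s[B_n]$ and $0$ on $s[A]$. The function $\sum_n2^{-n}(u_n-v_n)$ is positive on $s[A]$ and negative on $s[B]$. So these two sets lie in disjoint cozero subsets of the $F$-space $K$.
\end{proof}

\begin{claim}\label{c:CH}
CH holds.
\end{claim}

\begin{proof}
Embed $2^\w\times2^\w$ in $M$, and let $H_z$ and $V_z$ be the horizontal and vertical lines through a point $z$ of this square. By Claim~\ref{c:F}, $H_z\setminus\{z\}\perp V_z\setminus\{z\}$. Hence $s(z)$ is isolated in $s[H_z]$ or in $s[V_z]$. The image of each line has only countably many isolated points, so Sierpi\'nski's theorem applies.
\end{proof}

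\begin{claim}\label{c:cross}
Let $P_b\subset R_b\subset M$ for $b$ in an index set $B$, and assume that $\bigcup_{c\ne b}P_c\ps R_b$ for every $b$. Let $L\subset M$ satisfy $R_b\setminus L\ps L$ for every $b$; for instance, $L$ may be any closed set. Then $P_b\cap L\perp R_b\setminus L$ for all but countably many $b$.
\end{claim}

\begin{proof}
Put $E_b=L\cap\bigcup_{c\ne b}P_c$. By Claim~\ref{c:F}, $E_b\perp R_b\setminus L$. So for each $b$ violating the conclusion there is $y_b\in P_b\cap L$ with $s(y_b)\notin\overline{s[E_b]}$. As $y_c\in E_b$ for $c\ne b$, the points $s(y_b)$ are distinct and form a discrete space.
\end{proof}

A {\em block} is a non-empty set $P\subset M$ equipped with a Polish topology without isolated points, for which the inclusion $P\to M$ is continuous. For blocks $Q,P$ we write $Q\le P$ if $Q\subset P$ and the inclusion $Q\to P$ is continuous and has dense image. This relation is transitive.

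Given $D\subset M$, call a block $P$ {\em $D$-admissible} if there are Cantor sets $C_n$, $n\in\w$, in the space $P$ such that
\begin{itemize}
\item every non-empty open subset of $P$ contains some $C_n$;
\item $C_n\perp D\cup\bigcup_{m\ne n}C_m$ for every $n$.
\end{itemize}
Note that on a Cantor set in $P$ the topologies of $P$ and $M$ agree.

\begin{claim}\label{c:crit}
A block $P$ is $D$-admissible provided that for every non-empty open set $W\subset P$ there is a closed set $L\subset M$ such that $L\cap W$ is uncountable, $L\cap P$ is nowhere dense in $P$, and $L\cap P\perp D\cup(P\setminus L)$.
\end{claim}

\begin{proof}
Let $(W_n)_{n\in\w}$ be a base of $P$ consisting of non-empty sets. Recursively apply the assumption to the non-empty open set $W_n'=W_n\setminus\bigcup_{k<n}L_k$ to obtain $L_n$, and choose a Cantor set $C_n$ in the uncountable Polish space $L_n\cap W_n'$. Then $C_n\perp D\cup\bigcup_{m>n}C_m$ for all $n$. By symmetry, also $C_n\perp C_m$ for each of the finitely many $m<n$.
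\end{proof}

\begin{claim}\label{c:Cantor}
Every Cantor set in $M$ contains uncountably many pairwise disjoint $\emptyset$-admissible Cantor sets.
\end{claim}

\begin{proof}
Identify the given set with $2^\w\times2^\w$ and put $P_r=R_r=\{r\}\times2^\w$. In each non-empty clopen set $W\subset2^\w$ choose a nowhere dense Cantor set $N_W$. Apply Claim~\ref{c:cross} to each of the countably many closed sets $L=2^\w\times N_W$. By Claim~\ref{c:crit}, all but countably many $P_r$ are $\emptyset$-admissible.
\end{proof}

\begin{claim}\label{c:succ}
Let $P$ be a $D$-admissible block with $D\ps P$. Then there are a point $x\in P$ and $(D\cup\{x\})$-admissible blocks $P_\xi\le P$, $\xi<\w_1$, such that $\{x\}\perp D$ and
$$P_\xi\perp P_\eta\cup D\cup\{x\}\quad\text{for all distinct }\xi,\eta<\w_1.$$
\end{claim}

\begin{proof}
Let $(C_n)$ witness the admissibility of $P$. By Claim~\ref{c:Cantor}, each $C_n$ contains pairwise disjoint $\emptyset$-admissible Cantor sets $Q_{n,\xi}$, $\xi\le\w_1$. Give $P_\xi=\bigcup_nQ_{n,\xi}$ the topology of the topological sum. Then $P_\xi$ is a block and $P_\xi\le P$. For distinct $\xi,\eta\le\w_1$ we have
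$$Q_{n,\xi}\perp D\cup P_\eta\cup(P_\xi\setminus Q_{n,\xi}),$$
because the set on the right lies in $D\cup Q_{n,\eta}\cup\bigcup_{m\ne n}C_m$. Claim~\ref{c:F} gives $P_\xi\perp P_\eta$ and $P_\xi\perp D$. Take any $x\in P_{\w_1}$. For $\xi<\w_1$, the Cantor sets witnessing the $\emptyset$-admissibility of the sets $Q_{n,\xi}$, $n\in\w$, together witness that $P_\xi$ is $(D\cup\{x\})$-admissible.
\end{proof}

We now define a tree $T\subset\w_1^{<\w_1}$, closed under initial segments, by recursion on the length $|t|$ of its elements. Each $t\in T$ receives a $D_t$-admissible block $P_t$ and a point $x_t\in P_t$, where
$$D_t=\{x_{t\rs\alpha}:\alpha<|t|\}.$$
We keep $P_t\le P_u$ whenever $u\subset t$.

Put the empty sequence in $T$, and let $P_\emptyset$ be an $\emptyset$-admissible Cantor set. If $t\in T$, put all sequences $t^\frown\xi$, $\xi<\w_1$, in $T$, and obtain $x_t$ and the blocks $P_{t^\frown\xi}$ by applying Claim~\ref{c:succ} to $P_t$ and $D_t$. This is legitimate because $D_t$ is countable and $\{x_{t\rs\alpha}\}\perp P_{t\rs(\alpha+1)}\supset P_t$ for $\alpha<|t|$.

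Suppose that $b$ has countable limit length and all its proper initial segments are in $T$. Define $D_b$ as above, and let $P_b=\bigcap_{\alpha<|b|}P_{b\rs\alpha}$. As a base of $P_b$ take the sets $W\cap P_b$, where $W$ is open in some $P_{b\rs\alpha}$, $\alpha<|b|$. Passing to a cofinal sequence in $|b|$, we see that $P_b$ is the inverse limit of a sequence of Polish spaces whose bonding maps are continuous with dense images. Such a limit is Polish, and by the Mittag-Leffler theorem \cite[II, \S3.5]{Bou} its projections have dense images. In particular, $P_b$ is non-empty and has no isolated points. So it is a block, and $P_b\le P_{b\rs\alpha}$ for all $\alpha<|b|$. Put $b$ in $T$ if $P_b$ is $D_b$-admissible. Otherwise call $b$ a {\em vanishing branch}.

\begin{claim}\label{c:nobranch}
No sequence $b:\w_1\to\w_1$ has all its proper initial segments in $T$.
\end{claim}

\begin{proof}
Otherwise $\{x_{b\rs\alpha}\}\perp D_{b\rs\alpha}\cup P_{b\rs(\alpha+1)}$ for every $\alpha<\w_1$, and the set on the right contains $x_{b\rs\beta}$ for all $\beta\ne\alpha$. So the points $s(x_{b\rs\alpha})$ form an uncountable discrete space.
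\end{proof}

For the next two claims fix a countable set $S\subset T$ and a countable limit ordinal $\delta$. Let $B$ be the set of sequences of length $\delta$ all of whose proper initial segments belong to $S$.

\begin{claim}\label{c:L}
Let $t$ be a proper initial segment of an element of $B$, let $W\subset P_t$ be non-empty and open, and let $N=\{q_k:k\ge1\}\subset M$. Then there is a closed subset $L$ of $M$, disjoint from $N$, such that $L\cap W\cap P_b$ is uncountable for every $b\in B$ extending $t$.
\end{claim}

\begin{proof}
Choose ordinals $|t|=\delta_0<\delta_1<\cdots$ with supremum $\delta$. The set $\{b\rs\delta_n:t\subset b\in B,\ n\in\w\}$ is countable, and each of its elements has finitely many predecessors in it. So it has an injective enumeration $(u_k)_{k\in\w}$ in which each element comes after its predecessors. In particular, $u_0=t$. Fix a complete compatible metric on each block $P_{u_k}$.

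At step $k$ we choose non-empty open sets $W^{u_k}_\sigma\subset P_{u_k}$ for all $\sigma\in2^n$, where $|u_k|=\delta_n$. For $k\ge1$ we also choose an open neighborhood $O_k$ of $q_k$ in $M$. Let $H_k$ be the closure of $O_1\cup\dots\cup O_k$ in $M$, with $H_0=\emptyset$. We maintain the condition that none of the sets $W^{u_j}_\sigma$, $j\le k$, is contained in $H_k$.

Start with $W^t_\emptyset=W$. At step $k\ge1$, each of the finitely many sets $W^{u_j}_\sigma\setminus H_{k-1}$, $j<k$, is a non-empty open subset of a block, and so contains a point other than $q_k$. Hence we can take $O_k$ so small that none of these sets is contained in $H_k$. Let $u=u_k$ have length $\delta_{n+1}$, and let $v=u\rs\delta_n$. Since $P_u\le P_v$ and $P_u$ has no isolated points, for each $\sigma\in2^n$ there are disjoint non-empty open sets $W^u_{\sigma^\frown0},W^u_{\sigma^\frown1}\subset P_u$ such that
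\begin{itemize}
\item their closures in $P_v$ lie in $W^v_\sigma\setminus H_k$;
\item they have diameter less than $2^{-n}$ in each of the spaces $P_{u\rs\delta_i}$, $i\le n$.
\end{itemize}
This completes step $k$.

Put $L=M\setminus\bigcup_{k\ge1}O_k$. Given $b\in B$ extending $t$ and $z\in2^\w$, pick $w_n\in W^{b\rs\delta_n}_{z\rs n}$. For every $i$ the sequence $(w_n)_{n>i}$ is Cauchy in $P_{b\rs\delta_i}$ and converges there to a point of $W^{b\rs\delta_i}_{z\rs i}$. This point $w(z)$ does not depend on $i$, since it is also the limit in $M$. Thus $w(z)\in W\cap P_b$. The sequences $b\rs\delta_i$ have arbitrarily large indices in our enumeration, so $w(z)$ avoids every $H_k$ and belongs to $L$. Finally, the map $z\mapsto w(z)$ is injective.
\end{proof}

\begin{claim}\label{c:few}
The set $B$ contains only countably many vanishing branches.
\end{claim}

\begin{proof}
Assume that $B\ne\emptyset$, and put $R_b=P_b\cup D_b$ for $b\in B$. For distinct $b,c\in B$ there are $u$ and $\xi\ne\eta$ with $u^\frown\xi\subset c$ and $u^\frown\eta\subset b$. Then $u^\frown\xi\in S$ and
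$$P_c\subset P_{u^\frown\xi}\perp P_{u^\frown\eta}\cup D_u\cup\{x_u\}\supset R_b.$$
As $S$ is countable, it follows that $\bigcup_{c\ne b}P_c\ps R_b$.

Let $N\subset M$ be a countable set which, for each $u\in S$, contains $x_u$ and a dense subset of $P_u$. Fix a countable base of non-empty sets in each $P_u$, $u\in S$. For every proper initial segment $t$ of an element of $B$ and every basic set $W\subset P_t$, let $L_{t,W}$ be given by Claim~\ref{c:L}. There are countably many of these closed sets, and they miss every $D_b$. By Claim~\ref{c:cross}, all but countably many $b\in B$ satisfy
$$L_{t,W}\cap P_b\perp D_b\cup(P_b\setminus L_{t,W})\quad\text{for all }t,W.$$

Fix such a $b$. Each set $L_{t,W}\cap P_b$ is nowhere dense in $P_b$. Indeed, otherwise $L_{t,W}$ contains $V\cap P_b$ for some non-empty open $V\subset P_u$ with $u\subsetneq b$. Since $P_b$ is dense in $P_u$, it then contains $V$ and meets $N$, a contradiction. Moreover, every non-empty open subset of $P_b$ contains a set $W\cap P_b$ with $W$ basic in $P_t$ and $t\subsetneq b$, and $L_{t,W}\cap W\cap P_b$ is uncountable. By Claim~\ref{c:crit}, $P_b$ is $D_b$-admissible, so $b\in T$.
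\end{proof}

By Kunen's theorem \cite[II.7.14]{Kunen}, to prove $\diamondsuit$ it suffices to find countable families $\A_\gamma$ of subsets of $\gamma$, for $\gamma<\w_1$, such that $\{\gamma:Z\cap\gamma\in\A_\gamma\}$ is stationary for every $Z\subset\w_1$.

By Claim~\ref{c:CH}, we can write $T$ as the union of an increasing chain $(S_\gamma)_{\gamma<\w_1}$ of countable sets, and list the countable subsets of $\w_1$ as $(a_\xi)_{\xi<\w_1}$. Let $\A_\gamma$ consist of the sets
$$\gamma\cap\bigcup_{\alpha<|b|}a_{b(\alpha)},$$
where $b$ is a vanishing branch with all proper initial segments in $S_\gamma$. Such branches have only countably many possible lengths, so $\A_\gamma$ is countable by Claim~\ref{c:few}.

Let $Z\subset\w_1$, and let $C\subset\w_1$ be closed and unbounded. We construct a sequence $b$ and increasing ordinals $\gamma_\alpha\in C$. As long as $b\rs\alpha\in T$, choose $\gamma_\alpha\in C$ above the previous ones with $b\rs\alpha\in S_{\gamma_\alpha}$, and then choose $b(\alpha)$ with $a_{b(\alpha)}=Z\cap\gamma_\alpha$. By Claim~\ref{c:nobranch} the construction stops at a countable ordinal $\delta$. This is a limit ordinal, and the resulting $b$ is a vanishing branch. The ordinal $\gamma=\sup_{\alpha<\delta}\gamma_\alpha$ belongs to $C$, and all proper initial segments of $b$ lie in $S_\gamma$. Therefore
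$$Z\cap\gamma=\bigcup_{\alpha<\delta}a_{b(\alpha)}\in\A_\gamma.$$
This proves Lemma~\ref{l:nec}.
\end{proof}

\begin{remark}\label{r:sharp}
Claim~\ref{c:cross} also yields the two ZFC limitations stated in the Introduction. Let $f$ be as in Lemma~\ref{l:nec}, and let $s$ be a Borel selection of $f^{-1}$. By Lemma~\ref{l:spread} the claim applies to $s$. We show that the preimages under $s$ of open sets have unbounded Borel class. In particular, $f^{-1}$ never has an $F_\sigma$-measurable selection.

Any Borel set $E\subset2^\w$ is the last term of a countable sequence $(E_\xi)_{\xi\le\gamma}$ in which each term is a countable union of clopen sets and complements of earlier terms. Embed $(2^\w)^{\gamma+1}\times2^\w$ in $M$. We recursively choose points $r_\xi\in2^\w$ so that the sets $J_\xi=\{z\in(2^\w)^{\gamma+1}:z_\eta=r_\eta\text{ for all }\eta<\xi\}$ satisfy
$$J_{\xi+1}\times E_\xi\perp J_{\xi+1}\times(2^\w\setminus E_\xi).$$
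At step $\xi$ put $L=J_\xi\times(2^\w\setminus E_\xi)$. The earlier steps give $J_\xi\times E_\xi\ps L$. So Claim~\ref{c:cross}, applied to the disjoint closed sets $P_r=R_r=\{z\in J_\xi:z_\xi=r\}\times2^\w$, provides $r_\xi$. In the end $J_{\gamma+1}$ is a singleton $\{z\}$, and some open set $O\subset K$ satisfies $s^{-1}[O]\cap(\{z\}\times2^\w)=\{z\}\times E$, as required.

Now give $\w_1$ the discrete topology. Consider the usco multimap $\langle\alpha,x\rangle\mapsto\{\alpha\}\times f^{-1}(x)$ from the metrizable space $\w_1\times M$ to the one-point compactification of $\w_1\times K$. A Borel selection would induce Borel selections $s_\alpha$ of $f^{-1}$. Choose open sets $O_\alpha\subset K$ such that $s_\alpha^{-1}[O_\alpha]$ is not of additive class $\alpha$. Then the preimage of the open set $\bigcup_\alpha\{\alpha\}\times O_\alpha$ is not Borel, a contradiction.
\end{remark}

\section{Selection properties of Hausdorff spaces under $\diamondsuit$}\label{s:suff}

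It remains to prove the implication $(5)\Ra(1)$ of Theorem~\ref{t:main}. A space is {\em extremally disconnected} if disjoint open sets in it have disjoint closures. We shall enlarge the topology of the domain to an extremally disconnected topology consisting of Borel sets.

Two closed sets $F,G$ are {\em locally comparable} if every point has a neighborhood $W$ such that $W\cap F\subset G$ or $W\cap G\subset F$. For topologies $\sigma\subset\sigma'$ on $X$, we say that the extension $\sigma\subset\sigma'$ {\em respects} a set $F\subset X$ if every non-empty relatively $\sigma'$-open subset of $F$ contains a non-empty relatively $\sigma$-open subset of $F$. In that case the two topologies give $F$ the same dense subsets.

\begin{lemma}\label{l:step}
Let $(X,\sigma)$ be a metrizable separable space, $\F$ a countable family of pairwise locally comparable closed sets, and $V$ an open set. Then there is a Borel set $A$ with $V\subset A\subset\overline V$ such that the extension of $\sigma$ obtained by declaring $A$ clopen respects every member of $\F$.
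\end{lemma}

\begin{proof}
By a {\em piece} we mean a relatively open subset of a member of $\F$. Put $A_0=V$ and
$$A_{\xi+1}=A_\xi\cup\bigcup\{Q:Q\text{ is a piece and }Q\cap A_\xi\text{ is dense in }Q\},$$
and take unions at limit ordinals. The sequence stabilizes at a set $A$ with $V\subset A\subset\overline V$. This set is Borel, being the union of $V$ and one relatively open subset of each member of $\F$.

Let $P$ be a piece. We must show that each of the sets $P\setminus A$ and $P\cap A$, if non-empty, has non-empty interior in $P$. If $P\setminus A$ has empty interior in $P$, then $P\cap A$ is dense in $P$, and hence $P\subset A$.

Suppose that $P$ meets $A$. Take the least $\xi$ for which there is a point $x\in P\cap A_\xi$. If $\xi=0$, then $P\cap V$ is the required open set. Otherwise $\xi=\eta+1$, and $x$ belongs to a piece $Q\subset A$ in which $Q\cap A_\eta$ is dense. By local comparability, $x$ has an open neighborhood $W$ with $W\cap Q\subset P$ or $W\cap P\subset Q$. The first inclusion is impossible, since $W\cap Q$ meets $A_\eta$ and $P$ does not. So $x\in W\cap P\subset A$.
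\end{proof}

\begin{lemma}\label{l:ED}
Assume $\diamondsuit$. The topology of any metrizable separable space $X$ is contained in an extremally disconnected topology $\tau$ whose members are Borel subsets of $X$.
\end{lemma}

\begin{proof}
Assume that $X\ne\emptyset$, and fix a $\diamondsuit$-sequence $(Z_\alpha)_{\alpha<\w_1}$. By CH we can write $X=\{x_\xi:\xi<\w_1\}$, possibly with repetitions, and list the Borel subsets of $X$ as $(V_\alpha)_{\alpha<\w_1}$, each occurring uncountably often.

We construct an increasing chain $(\tau_\alpha)_{\alpha<\w_1}$ of Borel refinements of the original topology $\tau_0$, and an increasing chain of countable families $\F_\alpha$. The members of $\F_\alpha$ will be closed and pairwise locally comparable in $\tau_\alpha$, and hence in all finer topologies. Put $\F_0=\emptyset$. At a limit ordinal $\delta$, let $\F_\delta=\bigcup_{\alpha<\delta}\F_\alpha$, and let $\tau_\delta$ have the base $\bigcup_{\alpha<\delta}\tau_\alpha$.

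Given $\tau_\alpha$ and $\F_\alpha$, let $F_\alpha$ be the $\tau_\alpha$-closure of $\{x_\xi:\xi\in Z_\alpha\}$. If $F_\alpha$ is locally comparable in $\tau_\alpha$ with every member of $\F_\alpha$, put $\F_{\alpha+1}=\F_\alpha\cup\{F_\alpha\}$. Otherwise put $\F_{\alpha+1}=\F_\alpha$. Next, if $V_\alpha\in\tau_\alpha$, let $\tau_{\alpha+1}$ be the extension given by Lemma~\ref{l:step} for $\tau_\alpha$, $\F_{\alpha+1}$ and $V_\alpha$. Otherwise put $\tau_{\alpha+1}=\tau_\alpha$.

Let $\tau$ be the topology with base $\bigcup_{\alpha<\w_1}\tau_\alpha$. The construction has two consequences.
\begin{itemize}
\item[(a)] The extension $\tau_\alpha\subset\tau$ respects every member of $\F_{\alpha+1}$.
\item[(b)] For disjoint $U,V\in\tau_\alpha$ there is a set $A$, clopen in some $\tau_\beta$ with $\beta\ge\alpha$, such that $V\subset A\subset X\setminus U$.
\end{itemize}
For (a), induction on $\beta\ge\alpha$ shows that each extension $\tau_\alpha\subset\tau_\beta$ respects these sets. For (b), consider a stage after $\alpha$ at which $V$ is listed.

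Fix a $\tau$-closed set $H\subset X$.

\begin{claim}\label{c:comp}
For each $G\in\bigcup_\alpha\F_\alpha$ there is $\beta(G)<\w_1$ such that for all countable $\delta\ge\beta(G)$ the $\tau_\delta$-closure of $H$ is locally comparable with $G$ in $\tau_\delta$.
\end{claim}

\begin{proof}
By (a), the space $(G,\tau)$ is separable, and so is its open subspace $G\setminus H$. Cover a countable dense subset of $G\setminus H$ by countably many basic open sets missing $H$, and let $U$ be their union. Choose $\alpha$ with $U\in\tau_\alpha$ and $G\in\F_\alpha$.

In the metrizable space $(X,\tau_\alpha)$, each of the sets $G\cap U$ and $X\setminus(G\cup U)$ misses the closure of the other. So they have disjoint open neighborhoods. By (b) there are $\beta(G)\ge\alpha$ and a $\tau_{\beta(G)}$-clopen set $A$ with
$$G\cap U\subset A\subset G\cup U.$$
Let $\delta\ge\beta(G)$, and let $F$ be the $\tau_\delta$-closure of $H$. Since $F$ misses $U$, we have $F\cap A\subset G$. Since $G\cap U$ is $\tau$-dense in $G\setminus H$ and $A$ is $\tau$-closed, we have $G\setminus H\subset A$. Thus $G\setminus A\subset H\subset F$. The open sets $A$ and $X\setminus A$ witness local comparability.
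\end{proof}

\begin{claim}\label{c:closed}
The set $H$ is closed in $\tau_\delta$ for some $\delta<\w_1$.
\end{claim}

\begin{proof}
Put $Z=\{\xi:x_\xi\in H\}$ and $H_\delta=\{x_\xi:\xi\in Z\cap\delta\}$. Every $\tau_\alpha$ is second countable and every $\F_\alpha$ is countable. So there is a closed unbounded set of limit ordinals $\delta$ such that, for each $\alpha<\delta$, the set $H_\delta$ is $\tau_\alpha$-dense in $H$ and $\beta(G)<\delta$ for all $G\in\F_\alpha$. Choose such a $\delta$ with $Z\cap\delta=Z_\delta$.

Then $H_\delta$ is $\tau_\delta$-dense in $H$, so $F_\delta$ is the $\tau_\delta$-closure of $H$. By Claim~\ref{c:comp}, $F_\delta$ is locally comparable in $\tau_\delta$ with every member of $\F_\delta$. Therefore $F_\delta\in\F_{\delta+1}$. By (a), $H$ is $\tau$-dense in $F_\delta$. As $H$ is $\tau$-closed, $H=F_\delta$.
\end{proof}

Claim~\ref{c:closed} shows that $\tau=\bigcup_{\alpha<\w_1}\tau_\alpha$. Hence all members of $\tau$ are Borel, and $\tau$ is extremally disconnected by (b).
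\end{proof}

\begin{lemma}\label{l:suff}
Assume $\diamondsuit$. Every usco multimap $\Phi:X\multimap Y$ from a metrizable separable space to a Hausdorff space has a Borel selection.
\end{lemma}

\begin{proof}
Equip $X$ with the topology $\tau$ of Lemma~\ref{l:ED}. The multimap $\Phi$ remains usco, and any $\tau$-continuous selection is Borel for the original topology. The existence of such a selection is Hasumi's theorem \cite{Has}. We recall the argument, which needs only that $Y$ is Hausdorff.

Let $\Psi\subset\Phi$ be a minimal usco multimap on $(X,\tau)$. For an open set $O\subset Y$ put $U_O=\{x:\Psi(x)\subset O\}\in\tau$. Removing $(X\setminus\overline{U_O})\times O$ from $\Psi$ leaves a closed set with non-empty values, which equals $\Psi$ by minimality. Thus $x\in\overline{U_O}$ whenever $\Psi(x)$ meets $O$. If $O,O'$ are disjoint open sets, then $U_O,U_{O'}$ are disjoint and so have disjoint closures. Hence no value of $\Psi$ meets both $O$ and $O'$. It follows that $\Psi$ is single-valued, and therefore is a $\tau$-continuous selection of $\Phi$.
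\end{proof}

\end{document}
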